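\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cantor}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Unbounded Geometry of H\'enon-like Maps\\ from Three Points of One Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hazard, Lyubich and Martens: in a family of strongly dissipative infinitely renormalisable H\'enon-like maps parametrised by the average Jacobian, the invariant Cantor set has unbounded geometry for a dense $G_\delta$ set of parameters of full Lebesgue measure. The proof compares two return distances of a single point. The set of parameters is explicit and does not depend on the family.
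\end{abstract}

\section{Introduction}
\subsection{Background}
De Carvalho, Lyubich and Martens~\cite{dCLM} developed period-doubling renormalisation for the H\'enon-like maps
\begin{equation}\label{henon}
F(x,y)=(f(x)-\e(x,y),x),
\end{equation}
with $f$ unimodal and $\e$ small. Hazard~\cite{Haz} did the same for every stationary combinatorial type, of any period $p\geq 2$. An infinitely renormalisable map of this kind has an invariant Cantor set $\Cantor$, whose small scale geometry depends on the average Jacobian $b$.

In dimension one the pieces of the Cantor set are comparable with the gaps between them. For H\'enon-like maps this fails for a dense $G_\delta$ set of $b$ by~\cite[Theorem 11.1]{dCLM}, and for almost every $b$ by the theorem of Hazard, Lyubich and Martens~\cite{HLM}. The mechanism was found in~\cite{dCLM}. Near its tip, the Cantor set of the $m$-th renormalisation follows a parabola tilted by an angle of order $b^{p^m}$. Let $\sigma$ be the one-dimensional scaling ratio. When $b^{p^m}$ is comparable with $\sigma^{n-m}$, two pieces coming from the $n$-th renormalisation may lie one above the other, and the dynamics then brings them abnormally close.

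In~\cite{dCLM} two marked points are put on the same vertical line by moving the parameter. In~\cite{HLM} two carefully chosen boxes are shown to overlap horizontally for a whole interval of values of $b^{p^m}/\sigma^{n-m}$, and a set of full measure is built by repeatedly filling gaps between parameter intervals. Nam~\cite{Nam} uses such overlaps for three-dimensional maps. Yang~\cite{Yang} follows marked points through three scales to study Siegel disks of complex H\'enon maps.

\subsection{Statement of Results}
Fix a combinatorial type of period $p$, and let $\I$ be the class of strongly dissipative infinitely renormalisable H\'enon-like maps of that type (see Section~\ref{prelim}). We reprove the main theorem of~\cite{HLM}.

\begin{thm}\label{main}
Let $F_b\in\I$, $b\in[0,b_0)$, be a family in which $F_b$ has average Jacobian $b$. For any $0<b_1<b_0$ there is a dense $G_\delta$ set $S\subset[0,b_1)$ of full relative Lebesgue measure such that $\Cantor(F_b)$ has unbounded geometry for every $b\in S$.
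\end{thm}

This will follow from a statement about individual maps. Put
\begin{equation}\label{Sigma}
\xi(b)=\frac{\log b}{2\log\sigma},\qquad
\Sigma=\bigl\{b\in(0,1): (p^m\xi(b))_{m\geq0}\text{ is dense modulo }1\bigr\}.
\end{equation}

\begin{thm}\label{returns}
If $F\in\I$ has average Jacobian $b\in\Sigma$, then there is a sequence of points $z\in\Cantor(F)$ and positive multiples $q$ of $p$ along which
\[
\frac{|F^{q}z-z|}{|F^{pq}z-z|}\longrightarrow 0.
\]
\end{thm}

We keep the mechanism of~\cite{dCLM}, including its passage through three scales. The simplification is that nothing has to overlap. It is enough for the chord between two points of the Cantor set to have inclination $o(b^{p^m})$ to the vertical. For this, $b^{p^m}/\sigma^{n-m}$ need only \emph{accumulate} at one particular number, which Borel's theorem on normal numbers provides. The choice of well placed points, the overlap inequalities, the pulling back of boxes and the gap filling of~\cite{HLM} all become unnecessary. We do not recover the exponential rate of degeneration which the overlap argument gives in addition to the theorem.

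Section~\ref{prelim} recalls the renormalisation operator and its convergence and universality. This is all that we import from the H\'enon theory. Section~\ref{boxing} relates bounded geometry to return distances, Section~\ref{chords} computes the inclination of a chord, and Section~\ref{fullmeas} treats the set $\Sigma$. Both theorems are proved in Section~\ref{mainproof}.

\section{Preliminaries}\label{prelim}
\subsection{Notations and Conventions}
Let $J=[-1,1]$ and $B=J^2$, and let $\pi_x,\pi_y$ be the coordinate projections. The \emph{chord} from $z$ to $z'$ is the vector $(u,v)=z'-z$, and its \emph{inclination} is $u/v$. The image of a chord under a map is the chord between the images of its endpoints. Constants in $O(\cdot)$ and $\asymp$ may depend on the map $F$, but not on points or indices.

\subsection{Unimodal Maps}
Let $f_*$ be the analytic unimodal renormalisation fixed point of the given type. Let $c_0$ be its critical point and $c_i=f_*^i(c_0)$. Then $f_*''(c_0)\neq0$, $c_2<c_0<c_1$ and
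\begin{equation}\label{fixed}
f_*^p\circ h_*=h_*\circ f_*,\qquad h_*(y)=c_0+\lambda(y-c_0),
\end{equation}
where $\sigma=|\lambda|\in(0,1)$ is the scaling ratio. Differentiating~\eqref{fixed} twice at $c_0$ gives
\begin{equation}\label{mult}
(f_*^{p-1})'(c_1)=1/\lambda.
\end{equation}

\subsection{H\'enon-like Maps and Scope Maps}
The facts in the rest of this section are due to~\cite{dCLM} for $p=2$ and to~\cite{Haz} in general. We consider maps~\eqref{henon} on $B$ which extend holomorphically to a fixed complex neighbourhood $\Omega$ of $B$, with $|\e|\leq\bar\e$ on $\Omega$ for a sufficiently small $\bar\e$. Either $\del_y\e$ has no zeros on $B$, or $\e\equiv0$. The class $\I$ consists of those which are infinitely renormalisable of the given type; it is written $\I_{\Omega,\upsilon}(\bar\e)$ in~\cite{Haz,HLM}.

The renormalisations $F_k=(\phi_k,\pi_x)$ of $F=F_0\in\I$ are defined by means of analytic embeddings $\psi_k\colon B\to B$, the \emph{scope maps}. These satisfy
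\begin{equation}\label{conj}
F_k^p\circ\psi_k=\psi_k\circ F_{k+1},\qquad \pi_y\circ\psi_k=h_k\circ\pi_y,
\end{equation}
where $h_k$ is affine, with derivative $\lambda_k\neq0$. The map $F_*(x,y)=(f_*(x),x)$ is fixed by renormalisation. Its scope map $\psi_*$ has second coordinate $h_*(y)$ and fixes $\tau_*=(c_1,c_0)$. For $m\leq n$ we write
\[
\Psi_{m,n}=\psi_m\circ\dots\circ\psi_{n-1},\qquad \Lambda_{m,n}=\lambda_m\cdots\lambda_{n-1}.
\]
Thus $\Psi_{m,n}$ multiplies the second coordinate of every chord by $\Lambda_{m,n}$.

\subsection{The Renormalisation Cantor Set}
The map $F$ has an invariant Cantor set $\Cantor=\Cantor(F)$ on which it acts as the adding machine in base $p$. The \emph{cylinders} $\Cantor^{\w}$ of depth $\ell$ are indexed by words $\w$ of length $\ell$ over $\{0,\dots,p-1\}$. They partition $\Cantor$ and are permuted cyclically by $F$, and $\Cantor^{\w}$ is the union of the $p$ cylinders $\Cantor^{\w w}$. The \emph{tip} $\tau$ is the point with address $000\ldots$. The \emph{average Jacobian} is $b=\exp\int\log|\det DF|\,d\mu<1$, where $\mu$ is the invariant probability measure on $\Cantor$.

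Let $\Cantor_k$ and $\tau_k$ be the Cantor set and tip of $F_k$. Then $\psi_k(\Cantor_{k+1})\subset\Cantor_k$ and $\psi_k(\tau_{k+1})=\tau_k$, so~\eqref{conj} gives
\begin{equation}\label{orbit}
\Psi_{m,n}(F_n^i\tau_n)=F_m^{ip^{n-m}}\tau_m\qquad(i\geq0).
\end{equation}

\begin{thm}[Convergence and Universality, \cite{dCLM,Haz}]\label{univ}
Let $F\in\I$ have average Jacobian $b>0$. There are $\rho\in(0,1)$ and a nowhere vanishing analytic function $a$ on $J$ such that
\begin{itemize}
\item[(i)] $F_k=F_*+O(\rho^k)$ and $\psi_k=\psi_*+O(\rho^k)$ in $C^1(B)$;
\item[(ii)] $\del_y\phi_k(x,y)=-b^{p^k}\bigl(a(x)+O(\rho^k)\bigr)$ on $B$.
\end{itemize}
\end{thm}

Part (ii) is the Jacobian form of the universality formula $\phi_k(x,y)=f_k(x)-b^{p^k}a(x)y(1+O(\rho^k))$. The sign of $a$ will not matter. Increasing $\rho$, we assume $\rho\geq\sigma$.

\section{Boxings and Bounded Geometry}\label{boxing}
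A \emph{boxing} is a collection of simply connected open sets $B^{\w}\supset\Cantor^{\w}$ which are nested and permuted as the cylinders are, those of equal depth being disjoint.

\begin{defn}[\cite{HLM}]
The set $\Cantor$ has \emph{bounded geometry} if it has a boxing such that, for all words $\w$ and letters $w\neq\tilde w$,
\[
\diam B^{\w w}\asymp\dist(B^{\w w},B^{\w\tilde w})
\]
and $\diam B^{\w w}/\diam B^{\w}$ is bounded away from $0$ and $1$. Otherwise it has \emph{unbounded geometry}.
\end{defn}

\begin{lem}\label{three}
If $\Cantor$ has bounded geometry, there is a $C$ such that $|F^{pq}z-z|\leq C|F^qz-z|$ for all $z\in\Cantor$ and all positive multiples $q$ of $p$.
\end{lem}
\begin{proof}
Let $p^\ell$ be the highest power of $p$ dividing $q$. Then $z\in\Cantor^{\w w}$ and $F^qz\in\Cantor^{\w\tilde w}$, where $\w$ has length $\ell$ and $w\neq\tilde w$. Since $p^{\ell+1}$ divides $pq$, we also have $F^{pq}z\in\Cantor^{\w w}$. Hence
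\[
|F^{pq}z-z|\leq\diam B^{\w w}\leq C\dist(B^{\w w},B^{\w\tilde w})\leq C|F^qz-z|.\qedhere
\]
\end{proof}

Boxings play no further part.

\section{The Inclination of a Chord at the Tip}\label{chords}
Fix $F\in\I$ with $b>0$, and set $\kappa=a(c_1)/f_*'(c_1)$. This is finite and nonzero. The two lemmas below are an elementary version of the `squeeze' and `tilt' estimates of~\cite{dCLM,Haz}, which we prove directly.

\begin{lem}\label{onestep}
For $z\in B$, put $\delta=\rho^k+|z-\tau_*|$. Then
\[
D\psi_k(z)=\lambda_k\begin{pmatrix}s&t\\0&1\end{pmatrix},\qquad
s=\lambda+O(\delta),\quad t=b^{p^k}(\kappa+O(\delta)).
\]
\end{lem}
\begin{proof}
The triangular form follows from~\eqref{conj}. Let $G=\pi_y\circ F_k^p=\pi_x\circ F_k^{p-1}$. By~\eqref{conj}, $G\circ\psi_k=h_k\circ\pi_x$. Differentiating this gives
\[
s\,\del_xG=1,\qquad t=-s\,\del_yG,
\]
where the derivatives of $G$ are taken at $\psi_k(z)=\tau_*+O(\delta)$. By Theorem~\ref{univ}(i), $s$ is bounded and $\del_xG=(f_*^{p-1})'(c_1)+O(\delta)$. So $s=\lambda+O(\delta)$ by~\eqref{mult}. Since $\del_yF_k=(\del_y\phi_k,0)$, the chain rule and Theorem~\ref{univ} give
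\[
\del_yG=\bigl(\del_x(\pi_xF_k^{p-2})\circ F_k\bigr)\,\del_y\phi_k
=-b^{p^k}\bigl((f_*^{p-2})'(c_2)\,a(c_1)+O(\delta)\bigr).
\]
Finally $\lambda(f_*^{p-2})'(c_2)=1/f_*'(c_1)$, again by~\eqref{mult}.
\end{proof}

Next we locate the points to which this will be applied. We claim that
\begin{equation}\label{near}
|z-\tau_*|=O(\rho^k+\rho^{n-k})\qquad\text{for } z\in\Psi_{k,n}(\Cantor_n),\ k\leq n.
\end{equation}
Indeed, iterating $h_i(y)-c_0=\lambda(y-c_0)+O(\rho^i)$ for $i=n-1,\dots,k$ gives this bound for $|\pi_yz-c_0|$. Moreover $z\in\Cantor_k\subset F_k(B)$, so $\pi_xz=f_*(\pi_yz)+O(\rho^k)$, and the claim follows. In particular $\tau_k\to\tau_*$.

\begin{lem}\label{manysteps}
Let $0\leq m<\ell\leq n$. The image under $\Psi_{m,\ell}$ of a chord $(u,v)$ with endpoints in $\Psi_{\ell,n}(\Cantor_n)$ is $\Lambda_{m,\ell}(su+tv,\,v)$, where
\[
s=\lambda^{\ell-m}\bigl(1+O(\rho^m+\rho^{n-\ell})\bigr),\qquad
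t=b^{p^m}\bigl(\kappa+O(\rho^m+\rho^{n-m})\bigr).
\]
\end{lem}
\begin{proof}
Apply $\psi_{\ell-1},\dots,\psi_m$ in turn, and put $\delta_k=\rho^k+\rho^{n-k}$. By~\eqref{near}, the segment spanned by the chord to which $\psi_k$ is applied lies within $O(\delta_k)$ of $\tau_*$. Integrating Lemma~\ref{onestep} along it, we see that $\psi_k$ acts on this chord by a matrix $\lambda_k\left(\begin{smallmatrix}s_k&t_k\\0&1\end{smallmatrix}\right)$ with $s_k=\lambda+O(\delta_k)$ and $t_k=b^{p^k}(\kappa+O(\delta_k))$. Multiplying the matrices,
\[
s=s_m\cdots s_{\ell-1},\qquad t=t_m+\sum_{m<k<\ell}s_m\cdots s_{k-1}t_k.
\]
Now $\sum_{m\leq k<\ell}\delta_k=O(\rho^m+\rho^{n-\ell})$. This gives the estimate for $s$, and shows that $s_m\cdots s_{k-1}=O(\sigma^{k-m})$. Hence the sum in $t$ is $O(b^{p^{m+1}})$, which is $b^{p^m}O(\rho^m)$.
\end{proof}

For $j=1,2$ let $d_j=c_j-c_0$ and $\alpha_j=\frac12f_*''(c_0)d_j$. As $c_2<c_0<c_1$, the numbers $\alpha_1$ and $\alpha_2$ have opposite signs.

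\begin{prop}\label{slope}
Fix $j\in\{1,2\}$ and let $(u_{m,n},v_{m,n})$ be the chord from $\tau_m$ to $F_m^{jp^{n-m}}\tau_m$. As $m\to\infty$ and $n-m\to\infty$,
\[
v_{m,n}=(d_j+o(1))\lambda^{n-m},\qquad
\frac{u_{m,n}}{v_{m,n}}=\alpha_j\lambda^{n-m}+\kappa b^{p^m}+o\bigl(\sigma^{n-m}+b^{p^m}\bigr).
\]
\end{prop}
\begin{proof}
Fix $N\geq0$ and put $\ell=n-N$. We have $F_\ell\to F_*$ and $\tau_\ell\to\tau_*$, while $c_{jp^N}=c_0+\lambda^Nd_j$ by~\eqref{fixed}. Therefore
\begin{equation}\label{limit}
(u_{\ell,n},v_{\ell,n})\longrightarrow\bigl(f_*(c_0+\lambda^Nd_j)-f_*(c_0),\ \lambda^Nd_j\bigr).
\end{equation}
By~\eqref{orbit}, $\Psi_{m,\ell}$ maps this chord to $(u_{m,n},v_{m,n})$. Taking $N=0$ gives the first formula, since $\Lambda_{m,n}=\lambda^{n-m}(1+O(\rho^m))$.

For general $N$, Taylor's formula shows that the limit in~\eqref{limit} has inclination $\lambda^N(\alpha_j+O(\rho^N))$. The endpoints of $(u_{\ell,n},v_{\ell,n})$ lie in $\Psi_{\ell,n}(\Cantor_n)$ by~\eqref{orbit}, so Lemma~\ref{manysteps} gives
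\[
\frac{u_{m,n}}{v_{m,n}}=s\,\frac{u_{\ell,n}}{v_{\ell,n}}+t
=\lambda^{n-m}\bigl(\alpha_j+O(\rho^N)+o(1)\bigr)+b^{p^m}(\kappa+o(1)).
\]
Thus the error in the second formula, divided by $\sigma^{n-m}+b^{p^m}$, has upper limit $O(\rho^N)$ in absolute value. As $N$ is arbitrary, it tends to zero.
\end{proof}

\section{The Full Measure Set}\label{fullmeas}
\begin{lem}\label{borel}
The set $\Sigma$ of~\eqref{Sigma} is a dense $G_\delta$ of full Lebesgue measure in $(0,1)$. For any $b\in\Sigma$ and $A>0$ there is a sequence of pairs $(m,n)$, with $m\to\infty$ and $n-m\to\infty$, along which $b^{p^m}/\lambda^{n-m}\to A$.
\end{lem}
\begin{proof}
Let $U\subset\mathbb{R}/\mathbb{Z}$ be a nonempty open arc with rational endpoints. The set of $\xi>0$ with $p^m\xi\in U$ for some $m\geq0$ is open. It has full measure, because the base $p$ expansion of almost every number contains every finite word~\cite{Bor}. Intersecting over all $U$ and pulling back by the diffeomorphism $\xi\colon(0,1)\to(0,\infty)$, we find that $\Sigma$ is a $G_\delta$ of full measure. In particular it is dense.

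A dense sequence in the circle accumulates at every point. So for $b\in\Sigma$ there are integers $m\to\infty$ and $r=r(m)$ with $p^m\xi(b)-r\to\log A/(2\log\sigma)$. Necessarily $r\to\infty$. With $n=m+2r$ we get $b^{p^m}/\lambda^{n-m}=\sigma^{2(p^m\xi(b)-r)}\to A$.
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}
\begin{proof}[Proof of Theorem~\ref{returns}]
Choose $j\in\{1,2\}$ so that $A=-\alpha_j/\kappa$ is positive, and let $(m,n)$ run through the sequence given by Lemma~\ref{borel}. Writing $\beta=b^{p^m}$, we have $\alpha_j\lambda^{n-m}=(-\kappa+o(1))\beta$. Consider the two chords
\[
(u,v)=(u_{m,n},v_{m,n}),\qquad (u',v')=(u_{m,n+1},v_{m,n+1}).
\]
In Proposition~\ref{slope} the two main terms cancel for the first chord but not for the second:
\[
|v|\asymp|v'|\asymp\beta,\qquad \frac uv=o(\beta),\qquad \frac{u'}{v'}=\bigl(\kappa(1-\lambda)+o(1)\bigr)\beta.
\]
Hence $u=o(\beta^2)$ and $|u'|\asymp\beta^2$.

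Now apply $F_m$ and then $\Psi_{0,m}$. By~\eqref{orbit}, the two chords become the chords from $z$ to $F^qz$ and from $z$ to $F^{pq}z$, where
\[
z=F^{p^m}\tau,\qquad q=jp^n.
\]
We estimate their lengths. By Theorem~\ref{univ}, $\del_x\phi_m=O(1)$ and $\del_y\phi_m=O(\beta)$. So $F_m$ maps $(u,v)$ to
\[
\bigl(O(|u|+\beta|v|),\,u\bigr)=\bigl(O(\beta^2),\,o(\beta^2)\bigr),
\]
a chord with endpoints in $\Cantor_m$. Lemma~\ref{manysteps}, with $(0,m,m)$ in place of $(m,\ell,n)$, applies to it with $s=O(\sigma^m)$ and $t=O(1)$. Therefore
\[
|F^qz-z|=|\Lambda_{0,m}|\bigl(O(\sigma^m\beta^2)+o(\beta^2)\bigr)=o\bigl(|\Lambda_{0,m}|\beta^2\bigr).
\]
On the other hand, the image of $(u',v')$ under $F_m$ has second coordinate $u'$, so
\[
|F^{pq}z-z|\geq|\Lambda_{0,m}|\,|u'|\asymp|\Lambda_{0,m}|\beta^2.
\]
The ratio of the two distances tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
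Take $S=\Sigma\cap[0,b_1)$. Since $b_1<1$, Lemma~\ref{borel} shows that $S$ is a dense $G_\delta$ of full relative measure in $[0,b_1)$. For $b\in S$, Theorem~\ref{returns} and Lemma~\ref{three} show that $\Cantor(F_b)$ has unbounded geometry.
\end{proof}

\begin{rmk}
No regularity of $b\mapsto F_b$ was used, and the only property of a boxing that was used is $\Cantor^{\w}\subset B^{\w}$. So for $b\in\Sigma$ the ratio of diameter to gap is unbounded for the cylinders themselves.
\end{rmk}

\end{document}
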